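\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bu}{\bullet}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\bf Milnor and Tjurina numbers of threefold singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
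\maketitle

Goryunov and Mond \cite{GM} considered families of symmetric, square and
even-size skew-symmetric matrices in 2, 3 and 5 variables respectively. They
proved that the Tjurina number $\tau$ of such a family, for special linear
equivalence, equals the Milnor number $\mu$ of its determinant or Pfaffian.
Behind their theorem lies an old question: when does the number of parameters
in a miniversal deformation count vanishing cycles?

For an isolated singularity deformed as a space, there are two classical
answers. For complete intersections of positive dimension, $\mu\geq\tau$, with
equality exactly in the quasi-homogeneous case \cite{Sa,Gr,LS,Vo}. For
Gorenstein curves and surfaces the same is true, with $\tau$ read as the
dimension of a smoothing component \cite{GMP,W2}. Park and Shin \cite{PS} have
recently extended the surface theorem to $\mathbf Q$-Gorenstein singularities.
In dimension three we know of no such theorem beyond complete intersections.
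The first case left out is itself a matrix problem: the Gorenstein threefolds in
$\CC^6$ are defined by skew-symmetric matrices of \emph{odd} size.

In this paper we compare $\mu$ and $\tau$ for all smoothable isolated Gorenstein
threefold singularities $X$. Take any smoothing of $X$, let $b_i$ be the Betti
numbers of its Milnor fibre, and let $e$ be the dimension of its component in
the miniversal base. Put $\tau=\dim T^1_X$. Our main result, Theorem
\ref{main}, is that
\begin{equation}\label{eq1}
2e=\tau+b_3-b_2-\delta(X)\qquad\text{and}\qquad b_2\leq\tau-e .
\end{equation}
Here $\delta(X)$ is a non-negative integer that depends only on $X$, and
vanishes if $X$ is quasi-homogeneous. When $X$ is unobstructed we have $e=\tau$.
The Milnor fibre then has the rational homology of a wedge of $\mu=b_3$
three-spheres, and
\begin{equation}\label{eq2}
\mu=\tau+\delta(X)\geq\tau .
\end{equation}
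This applies to every isolated Gorenstein threefold singularity in $\CC^6$.
Neither hypothesis can be dropped. There are obstructed Gorenstein threefolds
with $b_3<e$, and unobstructed Gorenstein fourfolds with $b_4<\tau$.

Two further results hold for isolated Gorenstein singularities of every
dimension $n\geq2$ and every codimension. First, every smoothing satisfies
$b_n\leq e+\delta(X)$ (Theorem \ref{bound}). Second, if $X$ is not rational then
$\delta(X)=0$ \emph{if and only if} $X$ is quasi-homogeneous (Theorem
\ref{saito}). This extends K.~Saito's criterion, and needs no smoothing. For
rational singularities the criterion is false already in dimension three
(Example \ref{rational}). We do not know whether it can fail for a rational
threefold that is smoothable and unobstructed.

Our estimate for $\delta$ follows the pattern of Looijenga and Steenbrink
\cite{LS} and Wahl \cite{W2}. In dimension two, vector fields and residues are
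used to detect quasi-homogeneity in \cite{W2,PS}. The method of specialising a
relative de Rham complex comes from Buchweitz and Greuel \cite{BG}. That
$2e+b_2-b_3$ is independent of the smoothing is what the Riemann--Roch method of
\cite{W1,Lo} leads one to expect; formula (\ref{eq1}) identifies this constant
and bounds it by $\tau$. Related work on threefolds includes that of Namikawa
and Steenbrink \cite{NS} on Du Bois invariants of rational singularities, and
that of Damon and Pike \cite{DP} and Fr\"uhbis-Kr\"uger and Zach \cite{FZ} on
Cohen--Macaulay singularities of codimension two. For the latter class we obtain
a formula for $b_3-b_2$ valid for matrices of any size.

\medskip
Section \ref{defect} introduces $\delta$, and Section \ref{qh} studies its
vanishing. Section \ref{smoothings} relates it to smoothings in any dimension,
and Section \ref{three} proves (\ref{eq1}). Section \ref{matrices} treats
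matrix families. The counterexamples are in Section \ref{limits}.

\subsection{Notation}
Throughout, $(X,0)$ is a normal isolated singularity of dimension $n\geq2$, with
maximal ideal $\mm$. We also write $X$ for a small contractible Stein
representative, which we shrink when necessary. We put $U=X\setminus\{0\}$, and
$L$ is the link. The module of germs at $0$ of holomorphic $p$-forms on $U$ is
$\Omega^{[p]}$. It is finitely generated and reflexive, and
$\omega_X=\Omega^{[n]}$. The module of vector fields on $X$ is $\Theta_X$. We
call $X$ \emph{quasi-homogeneous} if it is isomorphic to a germ defined by
weighted homogeneous equations with positive weights. If $N$ is a
$\CC\{t\}$-module, $N[t]$ is the kernel of $t$ on $N$.

\section{The defect of an isolated singularity}\label{defect}

\begin{definition}
Let $P(X)=\omega_X/d\Omega^{[n-1]}$, and let $A(X)\subset H^{n-1}(L;\CC)$ be the
space of classes of closed forms in $\Omega^{[n-1]}$. The \emph{defect} of $X$ is
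$$\delta(X)=\dim P(X)-\dim A(X).$$
\end{definition}

Let $\pi:Y\to X$ be a resolution, isomorphic over $U$, such that
$E=\pi^{-1}(0)$ is a simple normal crossing divisor with components $E_i$. Put
$$\Lambda_0=H^0(Y,\omega_Y)\ \subset\ \Lambda=H^0(Y,\omega_Y(E))\ \subset\
\omega_X .$$
The space $P(X)$ is finite dimensional. Indeed, $H^0(Y,\Omega^p_Y)$ has finite
codimension in $\Omega^{[p]}$. Moreover, in the spectral sequence
$H^q(Y,\Omega_Y^p)\Rightarrow H^{p+q}(E;\CC)$ the rows $q>0$ are finite
dimensional, so the row $q=0$ has finite dimensional cohomology.

We use two known facts.
\begin{itemize}
\item[(R1)] $H^1(Y,\omega_Y)=0$ (Grauert--Riemenschneider). Hence every
holomorphic $(n-1)$-form on $E_i$ is the residue of a section of
$\omega_Y(E_i)$.
\item[(R2)] If $\eta\in\Omega^{[n-1]}$ and $d\eta\in\Lambda$, then $\eta$ is
holomorphic on $Y$ (van Straten--Steenbrink \cite[Corollary 1.4]{SS}).
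\end{itemize}
In particular, closed forms in $\Omega^{[n-1]}$ are holomorphic on $Y$, and can
be pulled back to each $E_i$.

\begin{lemma}\label{pairing}
For a closed form $\alpha\in\Omega^{[n-1]}$ the following are equivalent:
\begin{itemize}
\item[(a)] $[\alpha]\neq0$ in $H^{n-1}(L;\CC)$;
\item[(b)] the pull-back $\alpha_i$ of $\alpha$ to some $E_i$ is non-zero;
\item[(c)] $\int_L\beta\wedge\bar\alpha\neq0$ for some $\beta\in\omega_X$.
\end{itemize}
\end{lemma}
\begin{proof}
The forms on $Y$ that pull back to zero on every $E_i$ make up the complex
$\Omega_Y^\bu(\log E)(-E)$. This resolves the extension by zero of the constant
sheaf on $Y\setminus E$, so its hypercohomology is $H^*(Y,E;\CC)=0$. Thus if
(b) fails, the class of $\alpha$ vanishes on $Y$, and hence on $L$. So (a)
implies (b).

If $\alpha_i\ne0$, use (R1) to choose $\beta\in H^0(Y,\omega_Y(E_i))$ with
residue $\alpha_i$. The form $\beta\wedge\bar\alpha$ is closed on
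$Y\setminus E_i$. Apply Stokes' theorem outside a shrinking tube around $E_i$.
This gives
$$\int_L\beta\wedge\bar\alpha=\pm2\pi\sqrt{-1}\int_{E_i}\alpha_i\wedge
\bar\alpha_i\neq0 .$$
So (b) implies (c). Finally (c) implies (a), because $\beta$ is closed.
\end{proof}

\begin{theorem}\label{nonneg}
(i) $\dim P(X)\geq\dim\Lambda/\Lambda_0\geq\dim A(X)$. In particular
$\delta(X)\geq0$.\\
(ii) If $\delta(X)=0$ then $\omega_X=\Lambda+d\Omega^{[n-1]}$ and
$\dim A(X)=\dim\Lambda/\Lambda_0$.\\
(iii) If $X$ is quasi-homogeneous then $\delta(X)=0$.
\end{theorem}
\begin{proof}
Let $\bar\Lambda$ be the image of $\Lambda$ in $P(X)$. By (R2),
$\Lambda\cap d\Omega^{[n-1]}\subset\Lambda_0$, so $\bar\Lambda$ maps onto
$\Lambda/\Lambda_0$. Using (R1) and then Lemma \ref{pairing}, we obtain
$$\dim P(X)\geq\dim\bar\Lambda\geq\dim\Lambda/\Lambda_0\geq
\sum_ih^0(E_i,\omega_{E_i})\geq\dim A(X).$$
This proves (i) and (ii).

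For (iii), let $\xi$ be the Euler field, and let $(\omega_X)_0$ be the space of
forms of weight zero. On $n$-forms the Lie derivative along $\xi$ is
$d\iota_\xi$. It is invertible on the finite dimensional part of negative
weight. It is also invertible on the part of positive weight, by integration
along the orbits. So $(\omega_X)_0$ spans $P(X)$.

Let $0\neq\beta\in(\omega_X)_0$. Then $\alpha=\iota_\xi\beta$ is closed. In
local coordinates $(w,y)$ on $U$ with $\xi=\partial/\partial w$, we have
$\beta=dw\wedge\alpha$ and $\alpha=g(y)\,dy_1\wedge\dots\wedge dy_{n-1}$. Take
$L$ to be cut out by a round sphere in weighted homogeneous coordinates. Then
$L$ is invariant under the circle and transverse to the real Euler flow, so on
$L$ the function $\operatorname{Re}w$ depends only on $y$. Hence on $L$
$$\beta\wedge\bar\alpha=\sqrt{-1}\;d(\operatorname{Im}w)\wedge\alpha\wedge
\bar\alpha .$$
This is a fixed non-zero constant times a non-negative form that is not
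identically zero. By Lemma \ref{pairing}, $[\alpha]\neq0$. Thus $(\omega_X)_0$
embeds in $A(X)$, and $\delta(X)\leq0$.
\end{proof}

\section{Quasi-homogeneity of Gorenstein singularities}\label{qh}

In this section $X$ is Gorenstein, and $\sigma$ is a generator of $\omega_X$.
The map $\xi\mapsto\iota_\xi\sigma$ identifies $\Theta_X$ with
$\Omega^{[n-1]}$. We define the divergence by
$d\iota_\xi\sigma=(\dv\xi)\,\sigma$. Recall that $X$ is rational if and only if
$\sigma\in\Lambda_0$, and log canonical if and only if $\sigma\in\Lambda$.

\begin{theorem}\label{saito}
(i) If $X$ is not rational, then $\delta(X)=0$ if and only if $X$ is
quasi-homogeneous.\\
(ii) If $X$ is rational, then $\delta(X)=\dim\OO_X/\dv\Theta_X$.
\end{theorem}

The proof uses the following way of recognising an Euler field.

\begin{lemma}\label{euler}
Let $D$ be a prime divisor lying over $0$ on a normal modification of $X$, with
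local equation $z$ at a general point. Suppose that near this point
$\xi\in\Theta_X$ has the form $z\eta$, where $\eta$ is a holomorphic vector
field. If the function $\lambda=\eta(z)|_D$ is not identically zero, then $X$ is
quasi-homogeneous.
\end{lemma}
\begin{proof}
Let $I_k\subset\OO_X$ be the ideal of functions vanishing to order at least $k$
along $D$. Then $I_1=\mm$, each $I_k$ has finite colength, and
$I_k\subset\mm^2$ for large $k$ by Izumi's theorem. The field $\xi$ preserves
each $I_k$.

The map $g\mapsto(g/z^k)|_D$ identifies $I_k/I_{k+1}$ with a finite dimensional
space of functions on an open subset of $D$. On this space $\xi$ acts as
multiplication by $k\lambda$. Taking an eigenvector, for some $k>0$ with
$I_k\neq I_{k+1}$, shows that $\lambda$ is constant. Therefore the eigenvalues
of $\xi/\lambda$ on $\mm/\mm^2$ are positive integers $w_1,\dots,w_N$.

Embed $X$ minimally in $\CC^N$, and extend $\xi/\lambda$ to a vector field on
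$\CC^N$. By the Poincar\'e--Dulac theorem, there are holomorphic coordinates in
which its semisimple part is $\sum w_ix_i\,\partial/\partial x_i$. On each jet
space, the semisimple part is a polynomial in the vector field itself. By
Krull's intersection theorem it therefore preserves the ideal of $X$. So this
ideal is weighted homogeneous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{saito}]
If $X$ is rational then $\Lambda=\Lambda_0$. So $A(X)=0$ by Theorem
\ref{nonneg}(i), and (ii) follows. Now let $X$ be non-rational with
$\delta(X)=0$. We must show that $X$ is quasi-homogeneous.

\smallskip
\emph{Case 1: $X$ is log canonical.} Here $\Lambda\neq\Lambda_0$, so
$A(X)\neq0$ by Theorem \ref{nonneg}(ii). Thus there is a closed form
$\alpha=\iota_\xi\sigma$ whose pull-back $\alpha_i$ to some $E_i$ is non-zero.
By (R1), some element of $\omega_X$ has a pole along $E_i$. Hence so does
$\sigma$, and its pole is simple.

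At a general point of $E_i=\{z=0\}$, write $\sigma=u\,z^{-1}dz\wedge dy$, where
$u$ is a unit and $dy=dy_1\wedge\dots\wedge dy_{n-1}$. Since $\alpha$ is
holomorphic on $Y$, we have $\xi=z\eta$ with $\eta$ holomorphic. Also
$\alpha_i=u\,\eta(z)\,dy\neq0$. So Lemma \ref{euler} applies.

\smallskip
\emph{Case 2: $X$ is not log canonical.} Here $\Lambda$ is a proper submodule
of $\OO_X\sigma$, so $\Lambda\subset\mm\sigma$. By Theorem \ref{nonneg}(ii)
there is $\xi\in\Theta_X$ with $(\dv\xi)(0)=1$.

The germ $X$ is algebraic \cite{Ar}. By Odaka and Xu \cite{OX} it has a log
canonical modification $W\to X$. This means that, with $B$ the reduced
exceptional divisor, the pair $(W,B)$ is log canonical and $K_W+B$ is ample over
$X$. Explicitly, $W$ is the relative Proj of
$\bigoplus_{m\geq0}\pi_*\OO_Y(m(K_Y+E))$. This algebra does not depend on the
resolution, so the flow of $\xi$ lifts to $W$.

The divisor $B$ is non-empty. Otherwise $K_W$ would be both relatively ample and
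pulled back from $X$, so that $W=X$ and $X$ would be log canonical. Let $D$ be a
component of $B$. It lies over $0$. By adjunction, the normalisation of $D$
together with its different is a projective log canonical pair with ample log
canonical class. Such a pair has a finite automorphism group \cite{KP}. The
flow of $\xi$ acts on this pair, and so fixes $D$ pointwise.

Thus $\xi=z\eta$ at a general point of $D=\{z=0\}$. There $\sigma$ is $z^k$
times a nowhere vanishing form, for some $k\in\ZZ$. Computing the divergence
along $D$ gives
$$1=(\dv\xi)|_D=(k+1)\,\eta(z)|_D .$$
Again Lemma \ref{euler} applies.
\end{proof}

\section{Relative forms on a smoothing}\label{smoothings}

From now on $X$ is Cohen--Macaulay. Let $t:(\XX,0)\to(\CC,0)$ be a smoothing of
$X$, with Milnor fibre $M$ and Betti numbers $b_p=b_p(M)$. The total space $\XX$
is Cohen--Macaulay, with at most an isolated singularity.

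Let $F^p$ be the module of germs at $0$ of relative $p$-forms on
$\XX\setminus\{0\}$. It is a finitely generated reflexive $\OO_\XX$-module,
locally free away from $0$. We have $F^0=\OO_\XX$ and $F^n\simeq\omega_\XX$.
Restriction to $U$ embeds $G^p=F^p/tF^p$ in $\Omega^{[p]}$. So there are exact
sequences of complexes
\begin{gather}
0\to F^\bu\stackrel{t}{\longrightarrow}F^\bu\to G^\bu\to0,\label{ses1}\\
0\to G^\bu\to\Omega^{[\bu]}\to Q^\bu\to0.\label{ses2}
\end{gather}
Each $Q^p$ has finite dimension, which we call $q_p$. Since $\XX$ is
Cohen--Macaulay, $\omega_\XX/t\omega_\XX=\omega_X$. Hence $q_0=q_n=0$.

We need two more known facts.
\begin{itemize}
\item[(S1)] $H^p(F^\bu)$ is a finitely generated $\CC\{t\}$-module of rank
$b_p$. This is the coherence theorem of \cite{BG} (see also \cite{vS}). It holds
for any finite complex of coherent sheaves on $\XX$, with differentials linear
over the base, that agrees with the relative de Rham complex away from $0$.
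\item[(S2)] The dimension $e$ of the smoothing component equals
$\dim\coker(\Theta_{\XX/\CC}\to\Theta_X)$ (Greuel--Looijenga \cite{GL}).
\end{itemize}
If $X$ is Gorenstein, contraction with a generator of $F^n$ identifies the map
in (S2) with $F^{n-1}\to\Omega^{[n-1]}$. Thus
\begin{equation}\label{eq}
e=q_{n-1}\qquad\text{if $X$ is Gorenstein.}
\end{equation}

\begin{lemma}\label{stokes}
If $\alpha\in F^{n-1}$ is closed, then its restriction $\alpha_0$ to $U$ has
class zero in $A(X)$.
\end{lemma}
\begin{proof}
Any $\beta_0\in\omega_X$ lifts to some $\beta\in F^n$. Choose a Milnor ball on
which $\alpha$ and $\beta$ are defined. For small $t\neq0$, the fibre $X_t$ in
this ball is a compact manifold with boundary, and
$\beta_t\wedge\bar\alpha_t$ is a closed form on it. So
$\int_{\partial X_t}\beta_t\wedge\bar\alpha_t=0$. Letting $t$ tend to $0$ gives
$\int_L\beta_0\wedge\bar\alpha_0=0$. Now apply Lemma \ref{pairing}.
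\end{proof}

\begin{theorem}\label{bound}
Every smoothing of $X$ satisfies $b_n\leq q_{n-1}+\delta(X)$. In particular, if
$X$ is Gorenstein and quasi-homogeneous then $b_n\leq e$.
\end{theorem}
\begin{proof}
Put $s=\dim H^n(F^\bu)[t]$. By (\ref{ses1}) and (S1), we have
$\dim H^n(G^\bu)=b_n+s$, and the image of $H^{n-1}(F^\bu)$ has codimension $s$
in $H^{n-1}(G^\bu)$. By Lemma \ref{stokes}, the composite
$$H^{n-1}(G^\bu)\to H^{n-1}(\Omega^{[\bu]})\to A(X)$$
therefore has rank at most $s$. The second arrow is onto. So the cokernel $C$ of
the first arrow has dimension at least $\dim A(X)-s$.

From (\ref{ses2}) and $Q^n=0$ we get the exact sequence
$$0\to C\to H^{n-1}(Q^\bu)\to H^n(G^\bu)\to P(X)\to0 .$$
Hence $b_n+s\leq\dim P(X)+q_{n-1}-\dim A(X)+s$. The last assertion follows from
(\ref{eq}) and Theorem \ref{nonneg}(iii).
\end{proof}

\section{$\tau$, $\mu$ and smoothing components in dimension three}\label{three}

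Now let $n=3$. Only $Q^1$ and $Q^2$ can be non-zero, and local duality relates
them. Put
$$\tau'=\dim\Ext^1_{\OO_X}(\Omega^1_X,\omega_X).$$
If $X$ is Gorenstein then $\tau'=\dim T^1_X=\tau$.

\begin{lemma}\label{duality}
We have $q_p=\dim H^2_\mm(F^p)[t]$ for all $p$, and $q_1+q_2=\tau'$.
\end{lemma}
\begin{proof}
The modules $F^p$ and $\Omega^{[p]}$ have depth at least $2$. So (\ref{ses2})
and (\ref{ses1}) give $Q^p\simeq H^1_\mm(G^p)\simeq H^2_\mm(F^p)[t]$. They also
give $H^2_\mm(G^2)\simeq H^2_\mm(\Omega^{[2]})$, and the exact sequence
\begin{equation}\label{loc}
0\to H^2_\mm(F^2)/tH^2_\mm(F^2)\to H^2_\mm(\Omega^{[2]})\to H^3_\mm(F^2)[t]\to0 .
\end{equation}
The modules $H^2_\mm(F^p)$ and $H^3_\mm(F^p)$ have finite length, because $F^p$
is locally free on the punctured spectrum of a Cohen--Macaulay ring of dimension
$4$. On a module of finite length, the kernel and cokernel of $t$ have the same
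dimension. So the first term of (\ref{loc}) has dimension $q_2$.

Suppose that $N$ is locally free on the punctured spectrum and that $K$ has
depth at least $3$. Then $\Ext^1(N,K)$ can be computed on the punctured
spectrum, so
$$\Ext^1(N,K)\simeq H^2_\mm(\Hom(N,K)).$$
On $X$, exterior product gives $\Hom(\Omega^1_X,\omega_X)=\Omega^{[2]}$. Hence
the middle term of (\ref{loc}) has dimension $\tau'$.

On $\XX$, exterior product gives $\Hom(F^2,\omega_\XX)=F^1$. By local duality,
$H^3_\mm(F^2)$ is the Matlis dual of
$\Ext^1_{\OO_\XX}(F^2,\omega_\XX)\simeq H^2_\mm(F^1)$. So the last term of
(\ref{loc}) has dimension $q_1$.
\end{proof}

\begin{lemma}\label{chi}
We have $b_1=0$, and the complex $\Omega^{[\bu]}$ has Euler characteristic
$1-\delta(X)$.
\end{lemma}
\begin{proof}
Since $\OO_X$ has depth $3$, we have $H^1(U,\OO)=0$. Units on $U$ extend to
$X$, and so have logarithms. The exponential sequence then gives
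$H^1(L;\ZZ)=0$. Since $M$ is Stein, $H^1(M,\partial M)\simeq H_5(M)=0$. Thus
$H^1(M)$ embeds in $H^1(L)$, and $b_1=0$.

Clearly $H^0(\Omega^{[\bu]})=\CC$. Also $H^1(\Omega^{[\bu]})=0$, since it embeds
in $H^1(L;\CC)$. Let $Z^1$ be the sheaf of closed $1$-forms on $U$. By the
Poincar\'e lemma, $H^2(\Omega^{[\bu]})$ embeds in $H^1(U,Z^1)$. This in turn
embeds in $H^2(U;\CC)$, because $H^1(U,\OO)=0$. Hence
$H^2(\Omega^{[\bu]})=A(X)$. Finally $H^3(\Omega^{[\bu]})=P(X)$.
\end{proof}

\begin{theorem}\label{main}
For every smoothing of an isolated Cohen--Macaulay threefold singularity $X$,
$$b_3-b_2=\tau'-2q_1+\delta(X)\qquad\text{and}\qquad b_2\leq q_1 .$$
If $X$ is Gorenstein then $q_1=\tau-e$, so that
$$2e=\tau+b_3-b_2-\delta(X)\qquad\text{and}\qquad b_2\leq\tau-e .$$
\end{theorem}
\begin{proof}
By (\ref{ses1}) and (S1), the Euler characteristic of $G^\bu$ is
$\sum(-1)^pb_p=1+b_2-b_3$; the torsion of the $H^p(F^\bu)$ contributes nothing.
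So (\ref{ses2}) and Lemma \ref{chi} give
$$1-\delta(X)=(1+b_2-b_3)-q_1+q_2 ,$$
that is, $b_3-b_2=q_2-q_1+\delta(X)$. Comparing this with the inequality
$b_3\leq q_2+\delta(X)$ of Theorem \ref{bound} yields $b_2\leq q_1$. The rest
follows from Lemma \ref{duality} and (\ref{eq}).
\end{proof}

In particular, for Gorenstein $X$ every Milnor fibre satisfies
$b_2+b_3\leq\tau+\delta(X)$. When the miniversal base is smooth we have
$e=\tau$, and Theorems \ref{nonneg}, \ref{saito} and \ref{main} combine to give
the following.

\begin{corollary}\label{unob}
Let $X$ be a smoothable isolated Gorenstein threefold singularity with smooth
miniversal base. Then $b_1=b_2=0$, and $\mu=b_3$ satisfies
$$\mu=\tau+\delta(X)\geq\tau .$$
Equality holds if $X$ is quasi-homogeneous. If $X$ is not rational, equality
holds only in that case. If $X$ is rational, equality holds if and only if every
function on $X$ is a divergence.\qed
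\end{corollary}

\section{Matrix families}\label{matrices}

\subsection{Skew-symmetric matrices of odd size}
Let $S:(\CC^m,0)\to(\Sk_{2k+1}(\CC),0)$ be a matrix family, and write
$\OO=\OO_{\CC^m}$. Let $X$ be the germ defined by the $2k\times2k$ Pfaffians of
$S$. Suppose that $X$ has codimension $3$ and an isolated singularity. Then $X$
is Gorenstein, and all isolated Gorenstein singularities of codimension $3$
arise in this way \cite{BE}.

The deformations of $X$ are exactly those obtained by perturbing $S$. In
particular the miniversal base is smooth \cite{Wd}. Its dimension $\tau$ is the
Tjurina number $\tau_{gs}(S)$ in the notation of \cite{GM}, namely the
codimension in $\Sk_{2k+1}(\OO)$ of
$$\OO\langle\partial S/\partial x_1,\dots,\partial S/\partial x_m\rangle
+\{B^TS+SB:B\in\mathrm{gl}_{2k+1}(\OO)\}.$$
The matrices of corank at least $5$ have codimension $10$. So for $m<10$,
adding a generic constant matrix to $S$ smooths $X$. The cases $m=4$ and $m=5$
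fall under the theorems on curves and surfaces in \cite{GMP,W2}.

\begin{corollary}\label{pf}
If $m=6$, the Milnor fibre of $X$ has the rational homology of a wedge of
$$\mu=\tau_{gs}(S)+\delta(X)\geq\tau_{gs}(S)$$
three-spheres. Equality holds if $X$ is quasi-homogeneous. The converse is true
except possibly when $k=2$ and $X$ is a rational singularity of multiplicity
$5$.
\end{corollary}
\begin{proof}
By Corollary \ref{unob}, only the converse for rational $X$ needs comment. If
$k=1$ then $X$ is a complete intersection, and \cite{Vo} applies.

Let $k\geq2$ and let $X$ be rational. Three general linear forms generate a
reduction $J$ of $\mm$, and $\mm^3\subset J$ by the Brian\c con--Skoda theorem
for rational singularities \cite{LT}. So $\OO_X/J$ is a Gorenstein algebra of
embedding dimension $3$ with Hilbert function $(1,3,1)$. Hence $X$ has
multiplicity $5$, and some of its equations have order $2$. The Pfaffians have
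order at least $k$, so $k=2$.
\end{proof}

\subsection{Matrices of size $(k+1)\times k$ in five variables}
The maximal minors of these matrices define the Cohen--Macaulay threefolds in
$\CC^5$. Those with isolated singularities are smoothable. For $k=2$, Damon and
Pike \cite{DP} computed $b_3-b_2$ as an alternating sum of singular Milnor
numbers. Fr\"uhbis-Kr\"uger and Zach \cite{FZ} then separated the two Betti
numbers for a large class of such singularities. Theorem \ref{main} gives a
formula for every $k$.

\begin{corollary}
Let $X\subset\CC^5$ be an isolated Cohen--Macaulay threefold singularity. Then
$$b_3-b_2=\tau'-2\dim{\textstyle\bigwedge^2}\omega_X+\delta(X)\qquad\text{and}
\qquad b_2\leq\dim{\textstyle\bigwedge^2}\omega_X .$$
\end{corollary}
\begin{proof}
We must show that $q_1=\dim\bigwedge^2\omega_X$. Embed $\XX$ in
$\CC^5\times\CC$, with ideal $J$ in $R=\OO_{\CC^6}$. Let
$0\to R^k\to R^{k+1}\to J\to0$ be its Hilbert--Burch resolution.

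Away from $0$ the sequence
$0\to J/J^2\to\OO_\XX^5\to\Omega^1_{\XX/\CC}\to0$ is exact. Since $\OO_\XX$ has
depth $4$, we get $H^2_\mm(F^1)\simeq H^3_\mm(J/J^2)$. By local duality over
$R$, the Matlis dual of this module is $\Ext^3_R(J/J^2,R)$. As $J$ has
projective dimension $1$, this is isomorphic to $\Ext^2_R(J^2,R)$.

The complex
$$0\to{\textstyle\bigwedge^2}R^k\to R^k\otimes R^{k+1}\to\Sym^2R^{k+1}$$
resolves $J^2$ away from $0$, where $\XX$ is smooth. By the acyclicity lemma it
is exact at $0$ as well. Its cokernel has positive depth, and so equals $J^2$.
Dualising gives
$$\Ext^2_R(J^2,R)\simeq{\textstyle\bigwedge^2}
\coker\bigl((R^{k+1})^*\to(R^k)^*\bigr)\simeq{\textstyle\bigwedge^2}\omega_\XX .$$
By Lemma \ref{duality}, $q_1$ is the dimension of the cokernel of $t$ on this
module. That cokernel is $\bigwedge^2\omega_X$.
\end{proof}

For $k=2$, the module $\bigwedge^2\omega_X$ is the quotient of $\OO_{\CC^5}$ by
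the entries of the matrix. So, as in \cite{GM}, the correction term is measured
by the colength of an ideal of submaximal minors.

\begin{remark}
Formula (\ref{eq1}) also applies to the singular loci of the determinants and
Pfaffians of \cite{GM}. For square matrices in $7$ variables, and for even-size
skew-symmetric matrices in $9$ variables, these loci are Gorenstein threefolds
when they have the expected dimension.

For instance, a generic linear $3\times3$ matrix in $7$ variables gives the cone
over the del Pezzo surface of degree $6$. It has $\tau=3$, and smoothing
components of dimensions $2$ and $1$ \cite{Al}. The Milnor fibres are the
complements of the surface in the flag threefold and in $(\PP^1)^3$. They have
$(b_2,b_3)=(1,2)$ and $(2,1)$ respectively, in agreement with (\ref{eq1}).
\end{remark}

\section{The limits of the theorems}\label{limits}

\begin{example}[Dimension four]
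Let $S$ be a generic linear $5\times5$ skew-symmetric matrix in $7$ variables.
Then $X$ is the cone over the quintic del Pezzo threefold $V_5$. It is
Gorenstein, homogeneous and unobstructed. The constant matrices alone contribute
$10-7=3$ to $\tau$.

The Milnor fibre is the complement of $V_5$ in a smooth four-dimensional linear
section of $\mathrm{Gr}(2,5)$. These two varieties have no odd cohomology, and
their even Betti numbers are $1,1,1,1$ and $1,1,2,1,1$. The Gysin sequence
gives $b_4=1<\tau$. So Corollary \ref{unob} has no analogue in dimension four.
\end{example}

\begin{example}[Obstructed threefolds]
Let $V$ be the product of $\PP^1$ with a del Pezzo surface of degree $2$, and
put $H=-K_V$. Then $H^3=12$, $b_2(V)=9$ and $\chi(V)=20$. Let $\Sigma\in|H|$ be
a smooth K3 surface, and let $X=\Spec\bigoplus_{k\ge0}H^0(\Sigma,kH)$. This is a
quasi-homogeneous isolated Gorenstein singularity.

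The equation of $\Sigma$, regarded as a function on the cone over $(V,H)$, is a
smoothing of $X$. Its Milnor fibre is $V\setminus\Sigma$, so $b_2=8$ and
$b_3=13$.

Since $X$ has depth $3$, we have $T^1_X=H^1(U,\Theta_U)$. Its part of weight $k$
is $H^1(\Sigma,\mathcal D(kH))$, where $\mathcal D$ is the Atiyah extension of
$\Theta_\Sigma$ by $\OO_\Sigma$. In weight $0$ this has dimension $19$. In
weight $1$ it is $H^1(\Sigma,\Theta_\Sigma(H))$, which has dimension at least
$8$ because $\chi(\Theta_\Sigma(H))=12-20$. So $\tau\geq27$, and (\ref{eq1})
gives
$$e=\tfrac12(\tau+13-8)\geq16>b_3 .$$
Thus, in contrast with curves and surfaces, a smoothing component of a
Gorenstein threefold can have dimension greater than the Milnor number.
\end{example}

\begin{example}[Rational singularities]\label{rational}
We construct a rational isolated Gorenstein threefold singularity which has
$\delta=0$ but is not quasi-homogeneous.

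Blow up the origin of $\CC^2$, obtaining a curve $C_1$, and then a point of
$C_1$, obtaining $C_2$. Next blow up two more points on each $C_i$, away from
$C_1\cap C_2$. On the resulting surface $Z$ we have $C_1^2=-4$ and $C_2^2=-3$.
Contracting $C_1\cup C_2$ gives a surface $W$, with one singular point, of type
$\frac1{11}(1,3)$.

The pull-back of $K_W$ to $Z$ is $K_Z+\frac7{11}C_1+\frac6{11}C_2$. So $K_W$ is
negative on the four remaining exceptional curves, and $-K_W$ is ample over
$\CC^2$. Let $X$ be the germ of
$$\Spec\bigoplus_{k\geq0}H^0(W,-kK_W)$$
at the vertex over the origin.

This variety is obtained from $\Spec_W\bigoplus_{k\geq0}\OO(-kK_W)$, the total
space of the canonical bundle of $W$, by contracting the four curves in the zero
section. The total space carries a nowhere vanishing $3$-form of weight $1$. It
has a single singular point, of type $\frac1{11}(1,3,7)$, which lies on the
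contracted curves. So $X$ is an isolated canonical, hence rational, Gorenstein
singularity. Every $3$-form on $X$ has only positive weights, and is therefore
exact, by integration along the orbits. Thus $P(X)=0$ and $\delta(X)=0$.

Suppose that $X$ were quasi-homogeneous. Maximal tori of the automorphism group
of the completed local ring are conjugate (see \cite{HM}). So the given
$\CC^*$-action would lie in a torus $T$ that also contains an action with
positive weights. Then $T$ acts non-trivially on the part of weight zero, which
is $\CC[[x,y]]$. It preserves every graded piece, and hence acts on the formal
neighbourhood of the exceptional curves in $W$, and in $Z$.

Each $C_i$ meets three other exceptional curves, so $T$ fixes it pointwise. Then
$T$ acts trivially on the tangent space at $C_1\cap C_2$. Being a torus, it
therefore acts trivially on $\CC[[x,y]]$. This is a contradiction.

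We do not know whether this $X$ is smoothable. So the example shows that the
non-rationality hypothesis in Theorem \ref{saito}(i) is needed, but it does not
decide the remaining case of Corollary \ref{pf}.
\end{example}

\end{document}
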